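\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\title{A short proof of the categorical $\mathfrak{sl}_2$ action \\ on moduli spaces of sheaves on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Gr {Gr}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \rank {rank}
\DeclareMathOperator \coker {coker}
\DeclareMathOperator \cone {cone}
\DeclareMathOperator \Sym {Sym}
\DeclareMathOperator \RGamma {R\Gamma}
\newcommand \pr {\mathrm{pr}}
\newcommand \C {\mathbb C}
\newcommand \DD {\mathbb D}
\newcommand \PP {\mathbb P}
\newcommand \cA {\mathcal A}
\newcommand \cE {\mathcal E}
\newcommand \cF {\mathcal F}
\newcommand \cH {\mathcal H}
\newcommand \cO {\mathcal O}
\newcommand \sltwo {\mathfrak{sl}_2}

\newtheorem*{mainthm}{Main Theorem}
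\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Addington and Takahashi constructed a geometric categorical $\sltwo$ action on sequences of moduli spaces of sheaves on a K3 surface. We give a shorter proof of their theorem, uniform in the rank and the weight. The commutator is supported on the diagonal, and we identify it by a single pushforward, without studying the singularities or the components of any fiber product.
\end{abstract}

\section*{Introduction}

Reflection in the structure sheaf of a K3 surface relates moduli spaces of stable sheaves by stratified Mukai flops, whose geometry was worked out by Markman \cite{markman} and Yoshioka \cite{yoshioka}. The two sides of such a flop belong to a longer sequence of moduli spaces, joined by correspondences that divide a sheaf by some of its sections. Nakajima \cite{nakajima_k3} used these to make $\sltwo$ act on cohomology. Cautis, Kamnitzer, and Licata \cite{ckl1,ckl2,ckl3} lifted the analogous action for cotangent bundles of Grassmannians to derived categories, and Addington and Takahashi \cite{at} did so for the moduli spaces themselves. Our purpose is to simplify the proof of this last result.

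For $r \ge 0$, let $M(r,h,s)$ be the moduli space of stable sheaves with rank $r$, first Chern class $h$, and Euler characteristic $r+s$. For $r<0$, put $M(r,h,s) = M(-r,h,-s)$.

\begin{mainthm}[Addington--Takahashi]
Let $S$ be a complex K3 surface whose Picard group is generated by an ample class $h$, and let $x$ be any integer. Put $M_\chi = M(r,h,r-x)$ when $\chi = 2r-x$, and $M_\chi = \varnothing$ for $\chi$ of the other parity. Then the correspondences of \S\ref{sec:corr} and the line bundles of \S\ref{sec:lb} define a geometric categorical $\sltwo$ action on the spaces $M_\chi$.
\end{mainthm}

Universal sheaves are not assumed to exist. The kernels are those of \cite{at} (Remark \ref{rmk:same}), where the theorem is combined with \cite{ckl2,ckl3} to obtain equivalences $D(M_\chi) \cong D(M_{-\chi})$.

The main difficulty is the commutator relation: for $\chi \ge 0$, the kernels $\cE * \cF$ and $\cF * \cE$ should differ by a complex $P$ with cohomology $\cO_\Delta \otimes H^*(\PP^{\chi-1})$. The two kernels come from two fiber products of correspondences, one of which can have components of different dimensions. The proof in \cite[\S9]{at} separates the cases $\chi=0$, $\chi=1$, and $\chi \ge 2$, and uses rational resolutions, linkage, auxiliary blow-ups, and the Borel--Weil--Bott theorem. We use only that the fiber products agree away from the diagonal. This gives a map $\cE * \cF \to \cF * \cE$ whose cone is supported on the diagonal, and such a complex can be recognized from its pushforward to one factor. After a twist that does not change the cohomology of the cone, $\cF * \cE$ pushes forward to zero, and a Koszul complex shows that $\cE * \cF$ pushes forward to
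\[ \cO \otimes \Sym^{\chi-1}\bigl(\RGamma(\cO_S)\bigr)[\chi-1] = \cO \otimes H^*(\PP^{\chi-1}). \]

The preparations also become shorter. A one-line formula for the line bundles replaces the construction of square roots in \cite[\S5]{at}. The smoothness of the correspondences and their excess bundles both come from the surjectivity of the Petri map. Negative ranks are handled along with positive ones by working in a tilted heart. No result of \cite{at} is used in the proof, nor is the action on cotangent bundles of Grassmannians.

Several ingredients are borrowed. The agreement of the fiber products off the diagonal goes back to Nakajima \cite{nakajima_quiver}, and in K-theory Negu\c{t} \cite{negut} computes a commutator supported on the diagonal by applying it to the unit; our argument is a version of this for complexes. The smooth space through which we compare the fiber products appears in \cite{at}, and has analogues in \cite{negut,zhao1,zhao2}. The closest treatment of categorical commutators is that of Zhao \cite{zhao1,zhao2}, for point modifications of sheaves and for quiver varieties. He identifies the smooth space with an intrinsic or derived blow-up and proves vanishing theorems for it, two steps that we do not need. Our use of the tilted heart is in the spirit of Bayer \cite{bayer}, and the Petri argument descends from Lazarsfeld \cite{lazarsfeld}. Once the excess bundle is known, the arguments of \S\S\ref{sec:easy}--\ref{sec:v} are essentially those of \cite{at}.

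In \S\ref{sec:def} we recall the conditions to be checked. In \S\S\ref{sec:moduli}--\ref{sec:lb} we set up the moduli spaces, correspondences, and kernels. In \S\S\ref{sec:easy}--\ref{sec:iv} we check the conditions, leaving the commutator for last.

\subsection*{Conventions}
We write $D(X)$ for the bounded derived category of coherent sheaves, and form cones in its dg enhancement. Functors are derived, and evident pullbacks are omitted. We put $H^*(\PP^n) = \C[n] \oplus \C[n-2] \oplus \dotsb \oplus \C[-n]$, and read $H^*(\PP^{-1})$ and $\Sym^{-1}$ as zero. Projective and Grassmannian bundles are \'etale locally trivial.

\section{Geometric categorical \texorpdfstring{$\sltwo$}{sl2} actions}
\label{sec:def}

We use the definition of \cite[\S2.2]{ckl2} in the non-equivariant form adopted in \cite{at}.

\begin{defn}
A \emph{geometric categorical $\sltwo$ action} is given by smooth varieties $M_\chi$, almost all empty, flat deformations $\widetilde M_\chi \to \C$, and kernels
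\[ \cE^{(k)}_\chi \in D(M_{\chi-k} \times M_{\chi+k}), \qquad \cF^{(k)}_\chi \in D(M_{\chi+k} \times M_{\chi-k}), \]
equal to $\cO_\Delta$ for $k=0$ and written without superscript for $k=1$, such that:
\begin{enumerate}
\renewcommand \labelenumi {(\roman{enumi})}
\item Hom spaces in $D(M_\chi)$ have finite dimension.
\item $\cE^{(k)}_\chi$ has right adjoint $\cF^{(k)}_\chi[k\chi]$ and left adjoint $\cF^{(k)}_\chi[-k\chi]$.
\item $\cH^*(\cE_{\chi+k} * \cE^{(k)}_{\chi-1}) \cong \cE^{(k+1)}_\chi \otimes H^*(\PP^k)$.
\item There is a complex $P$ with $\cH^*(P) \cong \cO_\Delta \otimes H^*(\PP^{|\chi|-1})$ and
\begin{align*}
\cE_{\chi-1} * \cF_{\chi-1} &\cong \cF_{\chi+1} * \cE_{\chi+1} \oplus P && \text{if } \chi \ge 0, \\
\cF_{\chi+1} * \cE_{\chi+1} &\cong \cE_{\chi-1} * \cF_{\chi-1} \oplus P && \text{if } \chi \le 0.
\end{align*}
\item Writing $i\colon M_\chi \to \widetilde M_\chi$ for the inclusion,
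\[ \cH^*\bigl((i \times 1)_* \cE_{\chi+1} * (1 \times i)_* \cE_{\chi-1}\bigr) \cong \cE^{(2)}_\chi[-1] \oplus \cE^{(2)}_\chi[2]. \]
\item Let $\Sigma_k \subset M_\chi$ be the image of the support of $\cE^{(k)}_{\chi+k}$ if $\chi \ge 0$, or of $\cE^{(k)}_{\chi-k}$ if $\chi \le 0$. A non-empty $\Sigma_k$ is contained in no $\Sigma_{k'}$ with $k'>k$.
\item The kernels $\cE^{(k)}_\chi$ and $\cF^{(k)}_\chi$ are sheaves.
\end{enumerate}
\end{defn}

As in \cite{at}, the deformations will be complex manifolds, and (v) refers to coherent analytic sheaves. The following observation is from \cite[\S6.3]{ckl1} and \cite[\S1]{at}.

\begin{lem} \label{lem:split}
Assume (ii) and (vii), and let $\chi \ge 0$. If $\cH^*(P) \cong \cO_\Delta \otimes H^*(\PP^{\chi-1})$, then every exact triangle $P \to \cE_{\chi-1} * \cF_{\chi-1} \to \cF_{\chi+1} * \cE_{\chi+1}$ splits.
\end{lem}
\begin{proof}
The object $P[1]$ is an iterated extension of objects $\cO_\Delta[i]$ with $i \le \chi$. For such $i$,
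\[ \Hom(\cF_{\chi+1} * \cE_{\chi+1},\, \cO_\Delta[i]) = \Ext^{i-\chi-1}(\cE_{\chi+1}, \cE_{\chi+1}) = 0. \qedhere \]
\end{proof}

\section{Moduli spaces and the Petri map}
\label{sec:moduli}

We use the following standard facts \cite[Ch.~10]{huybrechts_k3}. When non-empty, $M(r,h,s)$ is a point or a projective irreducible holomorphic symplectic manifold, of dimension $h^2-2rs+2$. In particular, almost all $M_\chi$ are empty. The tangent space at a sheaf $F$ is $\Ext^1(F,F)$, and the symplectic form is the Serre duality pairing. Universal sheaves exist \'etale locally, are unique up to a line bundle, and glue to a twisted sheaf.

\subsection*{Negative ranks}

For $F \in D(S)$, write $c_1(F) = d(F)\,h$ and $\DD F = F^\vee[1]$. Let $\cA \subset D(S)$ be the heart obtained by tilting at slope zero. Its objects are the complexes in degrees $-1$ and $0$ for which $\cH^{-1}$ is torsion-free, all subsheaves of $\cH^{-1}$ have $d \le 0$, and all non-zero torsion-free quotients of $\cH^0$ have $d>0$. On $\cA$ the function $d$ is additive and non-negative. If $d(C)=0$, then $d(\cH^{-1}C) = 0$ and $\cH^0 C$ has finite length.

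Call $F \in \cA$ \emph{admissible} if $d(F)=1$ and $F$ has no non-zero subobject with $d=0$. The second requirement is equivalent to $\Hom(C,F)=0$ for all $C \in \cA$ with $d(C)=0$.

\begin{lem} \label{lem:adm}
The admissible objects are the stable sheaves with $c_1=h$ and their images under $\DD$.
\end{lem}
\begin{proof}
Let $F$ be admissible and put $R = \cH^{-1}F$, so $d(R)$ is $0$ or $-1$.

If $d(R)=0$ then $R=0$, and $F$ is a sheaf with no subsheaf of finite length. If $F$ has torsion, then its torsion-free quotient has $d \le 0$ and vanishes, so $F$ is pure of rank one on an integral curve. Otherwise $F$ is torsion-free and its subsheaves of smaller rank have $d \le 0$. In both cases $F$ is stable.

If $d(R)=-1$ then $\cH^0F$ has finite length. All non-zero subsheaves of $R$ have $d<0$, so $R$ is slope stable. For each point $y \in S$ and each $i<0$ we have $\Hom(\DD F, \cO_y[i]) = \Hom(\cO_y, F[i+1]) = 0$, so $\DD F$ has no cohomology in positive degrees. Dualizing $R[1] \to F \to \cH^0F$ now shows that $\DD F$ is a subsheaf of finite colength in the dual sheaf $R^*$. Hence it is stable.

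Conversely, a stable sheaf $G$ with $c_1=h$ lies in $\cA$ and has no subsheaf of finite length, so it is admissible. If it has rank zero, then $\DD G$ is a sheaf of the same kind. Otherwise $\cH^{-1}(\DD G) = G^*$ is slope stable with $d=-1$, and the only other cohomology sheaf $\cH^0(\DD G)$ has finite length. So $\DD G \in \cA$, and it is admissible because $G^*$ has no non-zero subsheaf with $d \ge 0$ and $\Hom(\cO_y, \DD G) = \Hom(G, \cO_y[-1]) = 0$.
\end{proof}

Thus, whatever the sign of the rank, $M_\chi$ is a moduli space of admissible objects with Euler characteristic $\chi$. These objects have only scalar endomorphisms, and the facts recalled above apply to them. Let $U_\chi$ be a twisted universal object on $S \times M_\chi$; for negative rank it is obtained by applying $\DD$ to the universal sheaf.

For sheaves, the next lemma is in \cite[Lem.~25]{markman} and \cite[\S2]{yoshioka}.

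\begin{lem} \label{lem:triangle}
An admissible object $F$ has $H^i(F)=0$ for $i \ne 0,1$. Given a finite-dimensional vector space $V$ and an exact triangle
\begin{equation} \label{eq:triangle}
V \otimes \cO_S \to G \to F \to V \otimes \cO_S[1],
\end{equation}
the following are equivalent:
\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
\item $F$ and $G$ are admissible;
\item $G$ is admissible and $V \to H^0(G)$ is injective;
\item $F$ is admissible and $H^1(F) \to V \otimes H^2(\cO_S) = V$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
The object $\cO_S[1]$ lies in $\cA$ and has $d=0$. So $H^i(F) = \Hom(\cO_S[1], F[i+1])$ vanishes for $i<0$, and $H^i(F)^* = \Hom(F, \cO_S[2-i])$ vanishes for $i>1$. The long exact sequence then shows that (a) implies (b) and (c).

Next, $\cO_S[1]$ has no proper non-zero subobject. Indeed, a subobject $C$ with quotient $C'$ has $d(C)=0$ and $\cH^0C'=0$, and gives an exact sequence
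\[ 0 \to \cH^{-1}C \to \cO_S \to \cH^{-1}C' \to \cH^0C \to 0 \]
with $\cH^{-1}C'$ torsion-free and $\cH^0C$ of finite length. If $\cH^{-1}C \ne 0$ then the middle map vanishes, forcing $C'=0$. Otherwise the sequence splits, as $\Ext^1(\cH^0C, \cO_S)=0$, forcing $C=0$. It follows that the subobjects of $V \otimes \cO_S[1]$ are the $V' \otimes \cO_S[1]$ with $V' \subset V$.

Assume (b). Then $0 \to G \to F \to V \otimes \cO_S[1] \to 0$ is exact in $\cA$. A subobject of $F$ with $d=0$ meets $G$ trivially, so it maps isomorphically to some $V' \otimes \cO_S[1]$, over which the extension splits. Then $V' \to H^0(G)$ is zero, so $V'=0$ and $F$ is admissible.

Assume (c). The image of $F$ in $V \otimes \cO_S[1]$ is some $V' \otimes \cO_S[1]$, and $H^1(F) \to V$ factors through $V'$. So $V'=V$, and $G$ is a subobject of $F$ with $d=1$, hence admissible.
\end{proof}

\subsection*{The Petri map}

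For admissible $F$, composition gives a map
\[ \mu\colon \Ext^1(F,F) \to \Hom(H^0(F), H^1(F)). \]
Its transpose under Serre duality is the Petri map $\nu\colon \Hom(H^1(F), H^0(F)) \to \Ext^1(F,F)$, which sends $u$ to
\[ F \to H^1(F) \otimes \cO_S[1] \xrightarrow{\ u\ } H^0(F) \otimes \cO_S[1] \to F[1]. \]

\begin{prop} \label{prop:petri}
The map $\nu$ is injective, so $\mu$ is surjective. For every triangle \eqref{eq:triangle} with $F$ and $G$ admissible, the given map spans $\Hom(G,F)$.
\end{prop}
\begin{proof}
Such a triangle gives an exact sequence
\[ \C = \Hom(F,F) \to \Hom(G,F) \to \Hom(V, H^0(F)) \to \Ext^1(F,F), \]
whose last map is, up to sign, a restriction of $\nu$. First take $V = H^1(F)$, as Lemma \ref{lem:triangle} allows. Then $\Hom(G, \cO_S[1]) = H^1(G)^* = 0$, so $\C = \Hom(G,G)$ surjects onto $\Hom(G,F)$. Thus the first map in the sequence is surjective, and $\nu$ is injective. For arbitrary $V$ the last map is now injective, so the first is surjective.
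\end{proof}

Let $q$ denote projection along $S$, and put $K_\chi = q_* U_\chi$. This twisted complex has rank $\chi$, and is represented by two twisted vector bundles in degrees $0$ and $1$:
\[ K_\chi = [K^0_\chi \xrightarrow{\ \rho\ } K^1_\chi]. \]
For sheaves see \cite[Eq.~(70)]{markman}; for negative rank, dualize. \'Etale locally near a point $F$ we may replace it by its minimal model, whose differential is a function vanishing at $F$ with values in $\Hom(H^0(F), H^1(F))$. The derivative of this function at $F$ is the obstruction to extending sections along first-order deformations, which is $\pm\mu$. Proposition \ref{prop:petri} therefore gives a \emph{local model}:
\begin{equation} \label{eq:model}
\parbox{0.82\textwidth}{near $F$, the complex $K_\chi$ is the pullback of the universal matrix along a smooth map to $\Hom(H^0(F), H^1(F))$ sending $F$ to $0$.}
\end{equation}

\section{Correspondences}
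\label{sec:corr}

We define the correspondence
\[ M_{\chi-k} \xleftarrow{\ f\ } X \xrightarrow{\ g\ } M_{\chi+k} \]
as the moduli space of triangles \eqref{eq:triangle} with $F \in M_{\chi-k}$ and $G \in M_{\chi+k}$. In a family, $V$ is a vector bundle of rank $k$ on the base, and we take the \'etale sheafification of the functor of isomorphism classes.

A family of triangles is determined up to isomorphism by its first arrow, or equally by its last. By adjunction and relative Serre duality, these arrows amount to maps $V \to \ker\rho$ for $G$ and $\coker\rho \to V$ for $F$. Lemma \ref{lem:triangle} thus shows that the functor is represented by each of two projective schemes:
\begin{itemize}
\item the zero locus of $V \to K^1_{\chi+k}$ in the bundle of $k$-dimensional subspaces $V \subset K^0_{\chi+k}$;
\item the zero locus of $K^0_{\chi-k} \to V$ in the bundle of $k$-dimensional quotients $K^1_{\chi-k} \twoheadrightarrow V$.
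\end{itemize}
By Lemma \ref{lem:adm} these are the correspondences of \cite{markman,yoshioka,nakajima_k3,at}, including those that involve negative ranks. On $S \times X$ there is a universal triangle, whose terms $V$, $G$, and $F$ all have the same twist. We may view this twist as pulled back from either moduli space.

\begin{prop} \label{prop:corr}
The scheme $X$ is smooth, with
\[ \dim X = \dim M_{\chi+k} + k\chi = \dim M_{\chi-k} - k\chi. \]
In particular, both sections that cut it out are regular. The map $f \times g$ is a closed embedding.
\end{prop}
\begin{proof}
Pairs consisting of a subspace $V \subset H^0(G)$ and a matrix that kills $V$ form a vector bundle over $\Gr(k, H^0(G))$. So by \eqref{eq:model}, $X$ is smooth and
\[ \dim X - \dim M_{\chi+k} = k(h^0(G)-k) - k\,h^1(G) = k\chi. \]
Using quotients of $H^1(F)$ instead gives $k(h^1(F)-k) - k\,h^0(F) = -k\chi$.

Since $\Hom(G,F) = \C$, the pair $(F,G)$ determines $V = \ker(H^0(G) \to H^0(F))$, so $f \times g$ is injective. A tangent vector to a fiber of $g$ is an element $u$ of $\Hom(V, H^0(G)/V) = \Hom(V, H^0(F))$. Perturbing the first arrow of \eqref{eq:triangle} by $u$ deforms its cone by the composite $F \to V \otimes \cO_S[1] \to F[1]$, up to sign. That is,
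\begin{equation} \label{eq:df}
df(u) = \pm\nu(u).
\end{equation}
As $\nu$ is injective, $f \times g$ is injective on tangent spaces.
\end{proof}

Now consider two consecutive correspondences
\begin{equation} \label{eq:XY}
M_{\chi-2k} \xleftarrow{\ f\ } X \xrightarrow{\ g\ } M_\chi \xleftarrow{\ f'\ } Y \xrightarrow{\ g'\ } M_{\chi+2},
\end{equation}
with triangles $V_X \otimes \cO_S \to F \to E$ and $V_Y \otimes \cO_S \to G \to F$. Let $Z$ be the correspondence between the outer spaces, and let $W = X \times_{M_\chi} Y$.

\begin{prop} \label{prop:W}
\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
\item Over $M_{\chi-2k} \times M_{\chi+2}$, the scheme $W$ is the $\PP^k$ bundle $\pi\colon W \to Z$ of lines $V_Y \subset V_Z$, and $V_X = V_Z/V_Y$.
\item On $W$ there is an exact sequence
\begin{equation} \label{eq:excess}
0 \to T_W \to T_X \oplus T_Y \to T_{M_\chi} \to \Omega_\pi \to 0,
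\end{equation}
whose last map is the symplectic isomorphism $T_{M_\chi} \cong \Omega_{M_\chi}$ followed by restriction of forms.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Because $H^1(\cO_S)=0$, the sequence $0 \to V_Y \to R^0q_*G \to R^0q_*F \to 0$ is exact for every family of triangles in $Y$. So giving $V_X \subset R^0q_*F$ is the same as giving its preimage $V_Z \subset R^0q_*G$, which contains $V_Y$, and one is fiberwise injective on $H^0$ exactly when the other is. The octahedral axiom identifies $E$ with the cone of $V_Z \otimes \cO_S \to G$, and the quotient $H^1(E) \to V_X$ with the composite $H^1(E) \to V_Z \to V_X$.

(b) Exactness at the first two terms holds for any fiber product. By \eqref{eq:df}, the map $T_\pi = \Hom(V_Y,V_X) \to T_{M_\chi}$ is a restriction of $\pm\nu$. So its transpose, the last map of \eqref{eq:excess}, sends $\xi$ to the composite
\[ V_X \hookrightarrow H^0(F) \xrightarrow{\ \pm\mu(\xi)\ } H^1(F) \twoheadrightarrow V_Y. \]
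By \eqref{eq:model}, the image of $T_X$ consists of the $\xi$ for which $\mu(\xi)$ kills $V_X$, and the image of $T_Y$ consists of those for which $\mu(\xi)$ becomes zero in $V_Y$. These two spaces of matrices add up to the kernel of $\Hom(H^0(F),H^1(F)) \to \Hom(V_X,V_Y)$. Exactness now follows from the surjectivity of $\mu$.
\end{proof}

We will also need two pushforwards, which are instances of Serre's theorem for projectivized complexes \cite{jiang}. For a complex $C$, we write $\Sym^n C$ for the invariants of the symmetric group in $C^{\otimes n}$.

\begin{lem} \label{lem:push}
Consider $M_{\chi-2} \xleftarrow{f} X \xrightarrow{g} M_\chi$, and write $\ell$ for the twisted line bundle $V$.
\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
\item If $\chi \ge 1$, then $g_*\omega_X = \cO[1-\chi]$, and $g_*(\omega_X \otimes \ell^{-i}) = 0$ for $0<i<\chi$.
\item If $\chi \ge 0$, then $f_*\ell^{\chi-1} = \Sym^{\chi-1}(K_{\chi-2}[1])$.
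\end{enumerate}
\end{lem}
\begin{proof}
(a) On the bundle of lines in $K^0 = K^0_\chi$, the Koszul resolution of $\ell^i$ has terms $\bigwedge^t (K^1)^\vee \otimes \cO(-i-t)$ with $0 \le t \le \rank K^1$. For $0 \le i<\chi$ we have $i+t < \rank K^0$, so a term pushes forward to zero unless $i=t=0$. Thus $g_*\cO_X = \cO$, and $g_*\ell^i = 0$ for $0<i<\chi$. Now apply Grothendieck duality: $g_*(\omega_X \otimes \ell^{-i})[\chi-1] = (g_*\ell^i)^\vee$.

(b) On the bundle of rank-one quotients of $K^1 = K^1_{\chi-2}$, the Koszul resolution of $\ell^{\chi-1}$ has terms $\bigwedge^t K^0 \otimes \cO(\chi-1-t)$ with $0 \le t \le \rank K^0$. Here $\chi-1-t > -\rank K^1$, so there are no higher direct images. The pushforward is the complex with terms $\bigwedge^t K^0 \otimes \Sym^{\chi-1-t}K^1$ and the Koszul differential, which is $\Sym^{\chi-1}(K_{\chi-2}[1])$.
\end{proof}

\section{Line bundles}
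\label{sec:lb}

Fix a point $p \in S$, and let a subscript $p$ denote the derived restriction of a family to $p$. On each correspondence $X$, put
\[ \Lambda_X = \det(F_p^\vee \otimes G_p), \qquad L_X = \omega_X \otimes \Lambda_X^{-1}. \]
These line bundles are untwisted, since $F$ and $G$ have the same twist. The kernels are
\[ \cE^{(k)}_\chi = (f \times g)_* L_X, \qquad \cF^{(k)}_\chi = (g \times f)_* \Lambda_X. \]

The pairing $\langle C,C' \rangle = \det(C^\vee \otimes C') = (\det C')^{\rank C} \otimes (\det C)^{-\rank C'}$ is biadditive on exact triangles, and $\langle C,C \rangle = \cO$. Since $[G_p] = [F_p]+[V]$, we get
\begin{equation} \label{eq:Lambda}
\Lambda_X = \langle F_p, V \rangle = \langle G_p, V \rangle.
\end{equation}

\begin{prop} \label{prop:cocycle}
In the situation of Proposition \ref{prop:W}, we have on $W$
\[ \omega_X \otimes \omega_Y \cong \omega_Z \otimes \omega_\pi^2, \qquad L_X \otimes L_Y \cong L_Z \otimes \omega_\pi. \]
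\end{prop}
\begin{proof}
The first isomorphism is the determinant of \eqref{eq:excess}. The second follows from the first, because
\[ \Lambda_X \otimes \Lambda_Y = \langle G_p - V_Y, V_X \rangle \otimes \langle G_p, V_Y \rangle = \langle G_p, V_Z \rangle \otimes \langle V_Y, V_X \rangle^{-1} = \Lambda_Z \otimes \omega_\pi. \qedhere \]
\end{proof}

\begin{rmk} \label{rmk:same}
Let $\Theta_\chi = \langle (U_\chi)_p, K_\chi \rangle$, which is the image of $(r,0,-s)$ under the Mukai map of $M_\chi = M(r,h,s)$. The adjunction formula gives $\omega_X = \langle V, K_{\chi+k} \rangle^{-1}$. Expanding $\Theta_{\chi-k} = \langle G_p - V,\, K_{\chi+k} - 2V \rangle$ then gives $L_X^2 = \omega_X \otimes \Theta_{\chi-k} \otimes \Theta_{\chi+k}^{-1}$. So $L_X$ is the square root specified in \cite[\S5]{at}.
\end{rmk}

\section{Elementary conditions}
\label{sec:easy}

\begin{prop}
Conditions (i), (ii), (vi), and (vii) hold.
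\end{prop}
\begin{proof}
The spaces are smooth and projective, which gives (i), and Proposition \ref{prop:corr} gives (vii).

The moduli spaces have trivial canonical bundles. So by Grothendieck duality both adjoints of $g_*(L_X \otimes f^*(-))$ are shifts of $f_*(\Lambda_X \otimes g^*(-))$, and likewise for the kernels. The shift is $\dim X - \dim M_{\chi+k} = k\chi$ for the right adjoint and $\dim X - \dim M_{\chi-k} = -k\chi$ for the left. This is (ii).

For (vi), Lemma \ref{lem:triangle} gives $\Sigma_k = \{ F : \min(h^0(F), h^1(F)) \ge k \}$. At a point $F \in \Sigma_k$, the smooth map in \eqref{eq:model} has open image containing $0$, so it takes values of every possible rank. Hence there are points where the minimum is exactly $k$.
\end{proof}

\section{Divided power condition (iii)}
\label{sec:iii}

We use the excess intersection formula \cite[Lem.~3.2]{thomason}. Let $X \to M \leftarrow Y$ be maps of smooth varieties with smooth fiber product $W$, and let $Q$ be the cokernel of $T_X \oplus T_Y \to T_M$ on $W$. Then the derived pullback of $\cO_\Delta$ to $X \times Y$ has cohomology sheaves $\cH^{-j} = \bigwedge^j Q^\vee$. This is a Koszul computation, equally valid for complex manifolds.

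\begin{thm}[Condition (iii)] \label{thm:iii}
$\cH^*(\cE_{\chi+1} * \cE^{(k)}_{\chi-k}) \cong \cE^{(k+1)}_{\chi-k+1} \otimes H^*(\PP^k)$.
\end{thm}
\begin{proof}
In the notation of \eqref{eq:XY}, the convolution is the pushforward along $f \times g'$ of $(L_X \boxtimes L_Y) \otimes (g \times f')^*\cO_\Delta$. By Proposition \ref{prop:cocycle}, the cohomology sheaf of the latter in degree $-j$ is the vector bundle
\begin{equation} \label{eq:tor}
L_Z \otimes \omega_\pi \otimes \textstyle\bigwedge^j Q^\vee
\end{equation}
on $W$, where $f \times g'$ restricts to $\pi$ followed by the embedding of $Z$. By \eqref{eq:excess} we have $Q = \Omega_\pi$, so \eqref{eq:tor} is $L_Z \otimes \Omega_\pi^{k-j}$, and its pushforward to $Z$ is $L_Z[j-k]$. Thus each $j = 0, \dotsc, k$ contributes one copy of $L_Z$, in total degree $k-2j$. These degrees are distinct and of the same parity, so the hypercohomology spectral sequence has neither differentials nor extensions.
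\end{proof}

\section{Deformation condition (v)}
\label{sec:v}

Following \cite{at}, choose a K\"ahler class $\kappa$ on $M_\chi$ and let $\widetilde M_\chi \to \C$ be its twistor family with the fiber at infinity removed. The symplectic form identifies the Kodaira--Spencer class with a non-zero multiple of $\kappa \in H^1(\Omega_{M_\chi})$ \cite[Prop.~25.7]{ghj}. If $M_\chi$ is a point, take the trivial family.

\begin{thm}[Condition (v)]
These deformations satisfy (v).
\end{thm}
\begin{proof}
Take $k=1$ in \eqref{eq:XY}. The fiber product of $X$ and $Y$ over $\widetilde M_\chi$ is still $W$, so we can argue as in Theorem \ref{thm:iii} with a different excess bundle $Q$. It is the extension
\[ 0 \to \Omega_\pi \to Q \to \cO_W \to 0 \]
obtained by pushing out the normal sequence of $M_\chi \subset \widetilde M_\chi$ along the last map of \eqref{eq:excess}. By Proposition \ref{prop:W}(b), a fiber $\PP^1$ of $\pi$ is immersed in $M_\chi$, and on it the extension class is a non-zero multiple of the pullback of $\kappa$. This does not vanish, so $Q|_{\PP^1} = \cO(-1)^2$.

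Hence $\pi_*(\omega_\pi \otimes Q^\vee) = 0$. Also $\pi_*\omega_\pi = \cO_Z[-1]$ and $\omega_\pi \otimes \det Q^\vee = \cO_W$. So the sheaves \eqref{eq:tor} with $j=0,1,2$ contribute $L_Z[-1]$, $0$, and $L_Z[2]$, and there is no room for differentials.
\end{proof}

\section{Commutator condition (iv)}
\label{sec:iv}

It suffices to treat $\chi \ge 0$. Indeed, $\DD$ identifies $M_\chi$ with the space of weight $-\chi$ in the sequence for $-x$. It turns \eqref{eq:triangle} into $V^\vee \otimes \cO_S \to \DD F \to \DD G$ and preserves $F_p^\vee \otimes G_p$. So it takes $\cE_\chi$ and $\cF_\chi$ to the transposes of the kernels $\cE_{-\chi}$ and $\cF_{-\chi}$ of that sequence. Transposition reverses convolution, and hence exchanges the two halves of (iv).

By Lemma \ref{lem:split}, the Main Theorem is now reduced to the following.

\begin{thm}[Implies condition (iv)] \label{thm:iv}
For $\chi \ge 0$ there is an exact triangle
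\[ P \to \cE_{\chi-1} * \cF_{\chi-1} \to \cF_{\chi+1} * \cE_{\chi+1} \]
with $\cH^*(P) \cong \cO_\Delta \otimes H^*(\PP^{\chi-1})$.
\end{thm}

Write $M = M_\chi = M(r,h,s)$. We will construct complexes $P_j$ supported on the diagonal, one for each integer $j$, such that $P_r$ fits into the required triangle. Then we compute the cohomology of $P_\chi$, and show that the cohomology does not depend on $j$.

\subsection*{The comparison map}

Take $k=1$ in \eqref{eq:XY}, and write $\ell = V_X$ and $m = V_Y$. Form the diagram
\[ \begin{tikzcd}[column sep=tiny]
& T = W \times_Z W \ar{dl}[swap]{\phi} \ar{dr}{\psi} \\
A = X \times^{\mathbb L}_{M_{\chi-2}} X \ar{dr}[swap]{a} && B = Y \times^{\mathbb L}_{M_{\chi+2}} Y \ar{dl}{b} \\
& M \times M
\end{tikzcd} \]
in which $a = g \times g$ and $b = f' \times f'$. A subscript $1$ or $2$ will denote pullback from that factor. The space $T$ is smooth. The fiber products $A$ and $B$ are derived, so that base change and the projection formula hold with no transversality hypothesis \cite[Prop.~3.10]{bfn}. They coincide with the ordinary fiber products wherever those have the expected dimension.

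\begin{lem} \label{lem:off}
As sets, the preimages of $\Delta \subset M \times M$ in $A$, $B$, and $T$ are the diagonal copies of $X$, $Y$, and $W$. Over the complement of $\Delta$, both $\phi$ and $\psi$ are isomorphisms. Moreover, $B$ is an ordinary local complete intersection, of the same dimension as $T$, with dualizing sheaf $\omega_{Y,1} \otimes \omega_{Y,2}$.
\end{lem}
\begin{proof}
The first claim holds because $f \times g$ and $f' \times g'$ are injective. By Proposition \ref{prop:W}(a), $T$ parametrizes planes $V_Z \subset H^0(G)$ with two lines $m_1, m_2 \subset V_Z$, and $\psi$ forgets the plane. Equivalently, $T$ parametrizes planes $V_Z^\vee \subset H^1(E)^*$ with two lines $\ell_1^\vee, \ell_2^\vee \subset V_Z^\vee$, and $\phi$ forgets the plane. Two line subbundles that are distinct at every point span a unique subbundle of rank two. So away from the diagonals, $T$ is isomorphic to both ordinary fiber products.

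By Proposition \ref{prop:corr}, both have expected dimension $\dim M$, and
\[ \dim X = \dim M + \chi - 1, \qquad \dim Y = \dim M - \chi - 1. \]
Then \eqref{eq:excess} gives $\dim T = \dim W + 1 = \dim M$, proving the second claim. Since $\dim Y < \dim M$, the fiber product $B$ has the expected dimension everywhere, and the last claim follows from the adjunction formula.
\end{proof}

Define a line bundle $\lambda$ as $\ell_1 \otimes \ell_2^{-1}$ on $A$, and as $m_2 \otimes m_1^{-1}$ on $B$. It is untwisted, because in each case both twists come from the base of the fiber product. The two definitions agree on $T$, where $\ell_1 \otimes m_1 = \det V_Z = \ell_2 \otimes m_2$. By \eqref{eq:Lambda} we have $\Lambda_X = \ell^{r-1} \otimes (\det E_p)^{-1}$ and $\Lambda_Y = m^{r+1} \otimes (\det G_p)^{-1}$. So base change gives
\begin{equation} \label{eq:EF}
\begin{aligned}
\cE_{\chi-1} * \cF_{\chi-1} &= a_*(\Lambda_{X,1} \otimes L_{X,2}) = a_*(\lambda^{r-1} \otimes \omega_{X,2}), \\
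\cF_{\chi+1} * \cE_{\chi+1} &= b_*(L_{Y,1} \otimes \Lambda_{Y,2}) = b_*(\lambda^{r+1} \otimes \omega_{Y,1}).
\end{aligned}
\end{equation}

We have $\omega_\pi = m \otimes \ell^{-1}$ and $\omega_T = \omega_Z \otimes \omega_{\pi,1} \otimes \omega_{\pi,2}$. So by Proposition \ref{prop:cocycle},
\[ \omega_{X,2} \otimes \omega_{Y,2} \cong \omega_Z \otimes \omega_{\pi,2}^2 \cong \omega_T \otimes \lambda^2 \]
on $T$. Fix such an isomorphism, and put $\omega_\psi = \omega_T \otimes \omega_B^{-1} = \psi^!\cO_B$. For every integer $j$ we obtain
\[ \phi^*(\lambda^{j-1} \otimes \omega_{X,2}) \cong \psi^*(\lambda^{j+1} \otimes \omega_{Y,1}) \otimes \omega_\psi. \]
Thus the unit $\cO_A \to \phi_*\cO_T$, followed by the trace $\psi_*\omega_\psi \to \cO_B$, gives a map
\[ \sigma_j\colon a_*(\lambda^{j-1} \otimes \omega_{X,2}) \longrightarrow b_*(\lambda^{j+1} \otimes \omega_{Y,1}). \]
Let $P_j = \cone(\sigma_j)[-1]$. By Lemma \ref{lem:off}, it is set-theoretically supported on $\Delta$.

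\subsection*{The case $j = \chi$}

\begin{lem} \label{lem:compute}
$\cH^*(P_\chi) \cong \cO_\Delta \otimes H^*(\PP^{\chi-1})$.
\end{lem}
\begin{proof}
We push $\sigma_\chi$ forward along $\pr_2\colon M \times M \to M$, passing through the second factors of $B$ and $A$. By base change, the line bundle $\lambda^{\chi+1} \otimes \omega_{Y,1}$ on $B$ pushes forward to the complex
\[ m^{\chi+1} \otimes g'^* g'_*(\omega_Y \otimes m^{-\chi-1}) \]
on $Y$. This vanishes by Lemma \ref{lem:push}(a), applied with $\chi+2$ in place of $\chi$. By Lemma \ref{lem:push}(b), the line bundle $\lambda^{\chi-1} \otimes \omega_{X,2}$ on $A$ pushes forward to
\begin{equation} \label{eq:sym}
\omega_X \otimes \ell^{1-\chi} \otimes f^*f_*\ell^{\chi-1} = \omega_X \otimes \Sym^{\chi-1}(\ell^{-1} \otimes f^*K_{\chi-2}[1])
\end{equation}
on $X$. This is zero if $\chi=0$. Otherwise, apply $q_*$ to the universal triangle and use $\RGamma(\cO_S) = \C \oplus \C[-2]$ to get an exact triangle
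\[ \ell^{-1} \otimes g^*K_\chi[1] \to \ell^{-1} \otimes f^*K_{\chi-2}[1] \to \cO_X[2] \oplus \cO_X. \]
It induces a filtration of \eqref{eq:sym} with graded pieces
\[ \omega_X \otimes \ell^{-i} \otimes g^*\Sym^i(K_\chi[1]) \otimes \Sym^{\chi-1-i}(\C[2] \oplus \C), \qquad 0 \le i < \chi. \]
By Lemma \ref{lem:push}(a), only the piece with $i=0$ survives $g_*$. So in all cases
\[ \pr_{2*}P_\chi \cong \cO_M \otimes \Sym^{\chi-1}(\C[2] \oplus \C)[1-\chi] = \cO_M \otimes H^*(\PP^{\chi-1}). \]

On sheaves supported on $\Delta$, the functor $\pr_{2*}$ is exact and faithful. So $\cH^i(P_\chi)$ is non-zero in exactly the required degrees, and in those degrees it pushes forward to $\cO_M$. The ideal of $\Delta$ acts on this pushforward by nilpotent $\cO_M$-linear endomorphisms, which vanish because $M$ is reduced. Hence $\cH^i(P_\chi) \cong \cO_\Delta$.
\end{proof}

\subsection*{Independence of $j$}

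If $\lambda$ were pulled back from a line bundle on $M \times M$ that is trivial on $\Delta$, the projection formula would finish the proof. We will see that this is true of a power of $\lambda$, and take a root near the diagonal.

\begin{lem} \label{lem:twist}
$\cH^*(P_j) \cong \cH^*(P_\chi)$ for every $j$.
\end{lem}
\begin{proof}
Choose an integer $c$ with $n := r-s-ch^2 > 0$. Let $e$ be the Euler characteristic of $F(ch)$ for $F \in M$, and let $e_0$ be that of $\cO_S(ch)$; by Riemann--Roch, $re_0 - e = n$. Consider the untwisted line bundle
\[ N = \langle (U_\chi)_p,\, q_*U_\chi(ch) \rangle = (\det q_*U_\chi(ch))^r \otimes (\det (U_\chi)_p)^{-e} \in \Pic(M). \]
On $X$ we have $[F] = [E] + [\ell \otimes \cO_S]$, so $g^*N$ is $\ell^n$ times a twisted line bundle from $M_{\chi-2}$. On $Y$ we have $[F] = [G] - [m \otimes \cO_S]$, so $f'^*N$ is $m^{-n}$ times a twisted line bundle from $M_{\chi+2}$. This gives isomorphisms
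\[ \lambda^n \cong N_1 \otimes N_2^{-1} \]
on $A$ and on $B$, which respect the tautological trivializations of the two sides along the diagonals. They agree on $T$: their ratio is a unit on the $\PP^1$ bundle $T \to W$, and it equals $1$ on the diagonal section.

Trivialize $N$ on an open set $M^\circ \subset M$. Over $M^\circ \times M^\circ$ this trivializes $\lambda^n$. The $n$th roots of that trivialization form finite \'etale covers of $A$ and $B$, with a common pullback to $T$, and each cover has a tautological section along the diagonal.

Now we apply the proper base change theorem in degree zero \cite[Exp.~XII, Thm.~5.1(i)]{sga4}: for a finite \'etale cover of a scheme proper over a base, a section along the fiber over a closed point $z$ extends over an \'etale neighborhood of $z$, and two extensions agree over a smaller one. Nilpotents and derived structure do not affect \'etale covers or their sections. So each point of $\Delta$ in $M^\circ \times M^\circ$ has an \'etale neighborhood over which the covers of $A$ and $B$ have sections. By uniqueness, after shrinking it, these sections are tautological along the diagonals and agree on $T$.

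In other words, over this neighborhood we have trivialized $\lambda$ compatibly on $A$, $B$, and $T$. This identifies $\sigma_j$ with $\sigma_\chi$, and hence $P_j$ with $P_\chi$. Changing the trivialization of $N$ by a unit $u$ multiplies the trivializations of $\lambda$, near $\Delta$, by the $n$th root of $u_1/u_2$ that equals $1$ on $\Delta$. By Lemma \ref{lem:compute}, such a function acts as the identity on $\cH^i(P_\chi)$. So the local isomorphisms $\cH^i(P_j) \cong \cH^i(P_\chi)$ agree on overlaps. Both sheaves vanish away from $\Delta$, and the isomorphisms glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iv}]
By \eqref{eq:EF}, the map $\sigma_r$ goes from $\cE_{\chi-1} * \cF_{\chi-1}$ to $\cF_{\chi+1} * \cE_{\chi+1}$. Take $P = P_r$, and apply Lemmas \ref{lem:compute} and \ref{lem:twist}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at}
N.~Addington and R.~Takahashi.
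\newblock A categorical $\mathfrak{sl}_2$ action on some moduli spaces of sheaves.
\newblock arXiv:2009.08522.

\bibitem{sga4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier.
\newblock {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}.
\newblock Lecture Notes in Math.\ 305, Springer, 1973.

\bibitem{bayer}
A.~Bayer.
\newblock Wall-crossing implies Brill--Noether: applications of stability conditions on surfaces.
\newblock arXiv:1604.08261.

\bibitem{bfn}
D.~Ben-Zvi, J.~Francis, and D.~Nadler.
\newblock Integral transforms and Drinfeld centers in derived algebraic geometry.
\newblock {\em J. Amer. Math. Soc.}, 23:909--966, 2010.

\bibitem{ckl1}
S.~Cautis, J.~Kamnitzer, and A.~Licata.
\newblock Categorical geometric skew Howe duality.
\newblock {\em Invent. Math.}, 180:111--159, 2010.

\bibitem{ckl2}
S.~Cautis, J.~Kamnitzer, and A.~Licata.
\newblock Coherent sheaves and categorical $\mathfrak{sl}_2$ actions.
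\newblock {\em Duke Math. J.}, 154:135--179, 2010.

\bibitem{ckl3}
S.~Cautis, J.~Kamnitzer, and A.~Licata.
\newblock Derived equivalences for cotangent bundles of Grassmannians via categorical $\mathfrak{sl}_2$ actions.
\newblock {\em J. reine angew. Math.}, 675:53--99, 2013.

\bibitem{ghj}
M.~Gross, D.~Huybrechts, and D.~Joyce.
\newblock {\em Calabi--Yau manifolds and related geometries}.
\newblock Springer, 2003.

\bibitem{huybrechts_k3}
D.~Huybrechts.
\newblock {\em Lectures on K3 surfaces}.
\newblock Cambridge University Press, 2016.

\bibitem{jiang}
Q.~Jiang.
\newblock Derived projectivizations of complexes.
\newblock arXiv:2202.11636.

\bibitem{lazarsfeld}
R.~Lazarsfeld.
\newblock Brill--Noether--Petri without degenerations.
\newblock {\em J. Differential Geom.}, 23:299--307, 1986.

\bibitem{markman}
E.~Markman.
\newblock Brill--Noether duality for moduli spaces of sheaves on K3 surfaces.
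\newblock {\em J. Algebraic Geom.}, 10:623--694, 2001.

\bibitem{nakajima_quiver}
H.~Nakajima.
\newblock Quiver varieties and Kac--Moody algebras.
\newblock {\em Duke Math. J.}, 91:515--560, 1998.

\bibitem{nakajima_k3}
H.~Nakajima.
\newblock Convolution on homology groups of moduli spaces of sheaves on K3 surfaces.
\newblock {\em Contemp. Math.}, 322:75--87, 2003.

\bibitem{negut}
A.~Negu\c{t}.
\newblock Shuffle algebras associated to surfaces.
\newblock arXiv:1703.02027.

\bibitem{thomason}
R.~W. Thomason.
\newblock Les K-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire.
\newblock {\em Invent. Math.}, 112:195--215, 1993.

\bibitem{yoshioka}
K.~Yoshioka.
\newblock Some examples of Mukai's reflections on K3 surfaces.
\newblock {\em J. reine angew. Math.}, 515:97--123, 1999.

\bibitem{zhao1}
Y.~Zhao.
\newblock Moduli space of sheaves and categorified commutator of functors.
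\newblock arXiv:2112.12434.

\bibitem{zhao2}
Y.~Zhao.
\newblock Derived blow-ups and birational geometry of nested quiver varieties.
\newblock arXiv:2303.01063.

\end{thebibliography}

\end{document}
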